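\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title[Toric complete intersections over $C_1$ fields]{Rational points of toric complete intersections over $C_1$ fields}
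\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth separably rationally connected complete intersection in a proper simplicial toric variety over a $C_1$ field $k$. We show that $X$ has a $k$-rational point, as predicted by the $C_1$ conjecture of Lang, Manin and Koll\'ar. The codimension of $X$ and the field $k$ are arbitrary, and the torus need not be split. The main step is a theorem of Tsen--Lang type for Newton polytopes: if all partial Minkowski sums of $P_1,\ldots,P_r$ have empty Fine interior, then every system of Laurent polynomials over $k$ supported in these polytopes has a $k$-rational solution in the torus or on its toric boundary. In characteristic zero we deduce the $C_1$ conjecture for all smooth projective varieties whose geometric Cox ring is a complete intersection.
\end{abstract}

\maketitle

\section{Historical motivations}

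A field $k$ is called {\em quasi-algebraically closed}, or a {\em $C_1$ field}, if every form over $k$ of degree $d\geq 1$ in more than $d$ variables has a nontrivial zero \cite{Lan52}. Finite fields, function fields of curves and fields of Laurent series over algebraically closed fields, and the maximal unramified extension $\Q_p^{\rm nr}$ of $\Q_p$ have this property, and so do all their algebraic extensions. A smooth hypersurface of degree $d$ in $\PP^n$ is a Fano variety exactly when $d\leq n$. This suggests that the inequality in the definition stands for a geometric property. The expected statement, due to Lang, Manin and Koll\'ar, is the following.

\medskip
\noindent
{\bf The $C_1$ conjecture.} {\em Every smooth proper separably rationally connected variety over a $C_1$ field has a rational point.}
\medskip

There are two approaches to this conjecture; see the survey \cite{Esn23}. The first one fixes the field and uses its special structure. In this way the conjecture was proved for function fields of curves by Graber, Harris, Starr and de Jong \cite{GHS03,dJS03}, for finite fields by Esnault \cite{Esn03}, and for fields of Laurent series by Colliot-Th\'el\`ene \cite{CT11}. It holds over $\Q_p^{\rm nr}$ when $p$ is large with respect to the dimension \cite{DK17,Pie22}. The recent preprint \cite{Wu26} treats function fields of real curves without real points. However, no classification of $C_1$ fields is known.

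The second approach fixes a class of varieties and argues from the $C_1$ property itself. It settles the case of rational surfaces \cite{CT87}. In higher dimension its basic tool is a theorem of Lang \cite[Thm.~4]{Lan52}, extended to weighted variables by Koll\'ar \cite[IV.6.7]{Kol96}: weighted forms of degrees $d_1,\ldots,d_r$ in variables of weights $w_1,\ldots,w_n$ have a nontrivial common zero if
\begin{equation}\label{lowdeg}
d_1+\cdots+d_r<w_1+\cdots+w_n .
\end{equation}
This theorem assumes that $k$ has {\em normic forms of every degree}, that is, for every $d$ a form of degree $d$ in $d$ variables with only the trivial zero. The assumption is unnecessary for ordinary forms of equal degrees \cite{Lan52,Nag57}. It fails for many $C_1$ fields, for instance for the algebraic extensions of $\C((t))$ whose absolute Galois group is a pro-$p$ group.

After weighted projective spaces, the natural ambient spaces are toric varieties. The difficulty is that a nontrivial zero of the equations in homogeneous coordinates need not define a point of the toric variety. Guilbot \cite{Gui14} overcame this for a single equation by means of the toric Minimal Model Program. He proved the conjecture for hypersurfaces in a projective simplicial toric variety under three assumptions: the torus is split, $k$ has normic forms of every degree, and the torsion of the class group has order prime to the characteristic. For several equations, Pieropan \cite{Pie22} extended the theorem of Lang and Koll\'ar to intersections of low degree in twisted forms of products of weighted projective spaces.

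On the geometric side, the birational type of a general hypersurface in a complex torus is closely related to a subpolytope $F(P)$ of its Newton polytope $P$. This is the {\em Fine interior}, introduced by Fine \cite{Fin83} and studied by Reid \cite{Rei87}, Ishii \cite{Ish99} and Batyrev \cite{Bat23a}. In particular, the hypersurface has negative Kodaira dimension if and only if $F(P)=\emptyset$. Polytopes with this property are called {\em $F$-hollow} in \cite{Bat23b}.

\section{Introduction}

In this paper we prove the $C_1$ conjecture for complete intersections of any codimension in simplicial toric varieties, without any of the three assumptions above. Let $k_s$ be a separable closure of $k$. By a {\em toric variety over $k$} we mean a $k$-variety $V$ with an action of a $k$-torus $T$ which over $k_s$ becomes the toric variety of a fan. We say that $V$ is {\em simplicial along} a subscheme $X$ if $X_{k_s}$ meets only orbits of simplicial cones.

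\begin{thm}\label{main}
Let $V$ be a proper toric variety over a $C_1$ field $k$. Let $D_1,\ldots,D_r$ be effective Weil divisors on $V_{k_s}$ which are permuted by the Galois group of $k$, and let $X\subset V$ be their scheme-theoretic intersection. Assume that $X$ has codimension $r$ and that $V$ is simplicial along $X$. If $X$ is smooth and separably rationally connected, then $X(k)\neq\emptyset$.
\end{thm}

The divisors $D_j$ need not be nef or Cartier, $X$ need not be a Fano variety, and no transversality to the torus orbits is required. This generality gives the following intrinsic statement.

\begin{coro}\label{cox}
Let $X$ be a smooth projective rationally connected variety over a $C_1$ field $k$ of characteristic $0$. If the Cox ring of $X_{\overline k}$ is finitely generated and is a complete intersection, then $X(k)\neq\emptyset$.
\end{coro}

The main idea is to replace the inequality \eqref{lowdeg} by a condition on Fine interiors. We call a finite family of lattice polytopes $(P_j)_{j\in J}$ {\em $F$-hollow} if
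\[ F\Big(\sum_{j\in J'}P_j\Big)=\emptyset\qquad\text{for every nonempty } J'\subseteq J, \]
where each Fine interior is taken in the affine span of the polytope. For a Laurent polynomial $f_j$ supported in $P_j$ and a linear form $\nu$, we denote by $f_j^\nu$ the part of $f_j$ supported on the face of $P_j$ where $\nu$ is minimal. Theorem~\ref{main} is deduced from the following two statements.

\begin{itemize}
\item If the family $(P_j)$ is $F$-hollow and $k$ is a $C_1$ field, then for {\em arbitrary} Laurent polynomials $f_j$ over $k$ supported in $P_j$ there exist a cocharacter $\nu$ and a point $t\in T(k)$ with $f_j^\nu(t)=0$ for all $j$ (Theorem~\ref{sparse}, which also covers nonsplit tori).
\item If the {\em generic} system with Newton polytopes $P_j$ in characteristic $0$ defines a rationally connected variety, then the family $(P_j)$ is $F$-hollow (Theorem~\ref{rc}).
\end{itemize}

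The first statement is proved as follows. If the Fine interior of $P=\sum_jP_j$ is empty, one finds lattice vectors $\nu_1,\ldots,\nu_n$ with a positive linear relation and a point $q\in P$ such that
\begin{equation}\label{near}
\langle q,\nu_i\rangle-\min_{x\in P}\langle x,\nu_i\rangle<1\qquad(1\leq i\leq n).
\end{equation}
Homogenizing with respect to the $\nu_i$ gives weighted forms which satisfy \eqref{lowdeg}. Their common zero may be a base point, at which all monomials of some equation vanish. We then pass to faces of the polytopes and solve a new system in the coordinates which vanish at that point. The single inequality \eqref{lowdeg} is lost in this step, but the $n$ inequalities \eqref{near} are not: by linear programming duality, the faces can be chosen so that their sum again contains a point satisfying \eqref{near}.

\medskip
We now describe the remaining sections.
\medskip

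Section~\ref{s:comb} contains the convex geometry. All constructions are compatible with a finite group of symmetries, which will be the Galois group of a splitting field of the torus.

In Section~\ref{s:weighted} we prove the theorem of Lang and Koll\'ar in the form needed for arbitrary $C_1$ fields. A reader interested only in fields with normic forms of every degree, such as $\Q_p^{\rm nr}$, may skip this section.

Sections~\ref{s:sparse} and~\ref{s:rc} prove the two statements above.

In Section~\ref{s:points} we prove Theorem~\ref{main} by lifting $X$ to characteristic $0$, and we deduce Corollary~\ref{cox}. We also show that every degenerate member of a family of rationally connected toric complete intersections has a rational point (Theorem~\ref{degenerate}).

Section~\ref{s:further} lists some questions which our method leaves open.

\section{$F$-hollow families of lattice polytopes}\label{s:comb}

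Let $M$ be a lattice and $N=\Hom(M,\Z)$. For a polytope $P\subset M_\R$ and $\nu\in N_\R$ we put
\[ \Min_P(\nu):=\min_{x\in P}\langle x,\nu\rangle,\qquad \ell_{P,\nu}(x):=\langle x,\nu\rangle-\Min_P(\nu), \]
and we denote by $P^\nu$ the face of $P$ on which $\ell_{P,\nu}$ vanishes. We will use the standard identities
\[ \Min_{P+Q}=\Min_P+\Min_Q,\qquad (P+Q)^\nu=P^\nu+Q^\nu,\qquad P^{\nu+\varepsilon\nu'}=(P^\nu)^{\nu'}, \]
the last one for all sufficiently small $\varepsilon>0$. For a lattice polytope $P$, let $M_P\subset M$ be the saturated sublattice of vectors parallel to $P$.

\begin{defi}
The {\em Fine interior} of a lattice polytope $P\subset M_\R$ of any dimension is
\[ F(P):=\{x\in P\mid \ell_{P,\nu}(x)\geq1\ \text{ for all $\nu\in N$ not constant on $P$}\}. \]
\end{defi}

Every integral linear form on $M_P$ extends to $M$. Hence $F(P)$ is the usual Fine interior of $P$, computed in its affine span with respect to $M_P$. If $P$ is a point, then $F(P)=P$.

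\begin{rem}\label{hilbert}
Finitely many $\nu$ suffice to define $F(P)$; see \cite[\S3]{Bat23a}. Indeed, let $P$ be full dimensional with $\dim P\geq 1$, and let $S\subset N\setminus\{0\}$ be the union of the Hilbert bases of the maximal cones of its normal fan. The map $\nu\mapsto\ell_{P,\nu}$ is additive on each cone, and $\ell_{P,\nu}\geq0$ on $P$. Therefore
\[ F(P)=\{x\in P\mid \ell_{P,\nu}(x)\geq1\ \ \forall\nu\in S\}. \]
In particular, a nonempty Fine interior contains a rational point.
\end{rem}

\begin{defi}
For a finite family $(P_j)_{j\in J}$ of lattice polytopes and $J'\subseteq J$ we write $P_{J'}:=\sum_{j\in J'}P_j$. The family is {\em $F$-hollow} if $F(P_{J'})=\emptyset$ for every nonempty $J'\subseteq J$.
\end{defi}

The analogous condition with relative interior lattice points in place of the Fine interior was studied by Nill \cite{Nil17}.

\begin{ex}
Let $\Delta_n$ be the standard simplex. Then $F(d\Delta_n)=\emptyset$ for a positive integer $d$ if and only if $d\leq n$. So the family $(d_1\Delta_n,\ldots,d_r\Delta_n)$ is $F$-hollow if and only if $d_1+\cdots+d_r\leq n$.
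\end{ex}

\begin{ex}
It is not enough to look at the total sum. The polynomials $t_1^2-a$ and $t_2-1$ have Newton polytopes whose sum $[0,2]\times[0,1]$ has empty Fine interior. They have no common $k$-rational zero in $\PP^1\times\PP^1$ unless $a$ is a square in $k$.
\end{ex}

\begin{prop}\label{quotient}
Assume that $(P_j)_{j\in J}$ is not $F$-hollow, and let $J_1$ be maximal among the nonempty subsets of $J$ with $F(P_{J_1})\neq\emptyset$. Put $M_1:=M_{P_{J_1}}$. Then the images $\overline{P}_j\subset(M/M_1)_\R$ of the polytopes $P_j$, $j\in J\setminus J_1$, form an $F$-hollow family.
\end{prop}

\begin{pf}
Suppose that $F(\overline P_{J_2})\neq\emptyset$ for some nonempty $J_2\subseteq J\setminus J_1$. Take $x\in F(P_{J_1})$ and a point $y\in P_{J_2}$ whose image lies in $F(\overline P_{J_2})$. Let $\nu\in N$ be nonconstant on $P_{J_1\cup J_2}$. If $\nu$ is nonconstant on $P_{J_1}$, then $\ell_{P_{J_1},\nu}(x)\geq1$. Otherwise $\nu$ is an integral linear form on $M/M_1$ which is nonconstant on $\overline P_{J_2}$, and $\ell_{P_{J_2},\nu}(y)\geq1$. In both cases
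\[ \ell_{P_{J_1\cup J_2},\nu}(x+y)=\ell_{P_{J_1},\nu}(x)+\ell_{P_{J_2},\nu}(y)\geq1 . \]
Thus $x+y\in F(P_{J_1\cup J_2})$, against the maximality of $J_1$.
\end{pf}

Now let a finite group $\Gamma$ act linearly on $M$, and hence on $N$. We call a lattice polytope $P$ {\em invariant up to translation} if $\gamma P=P+m_\gamma$ with $m_\gamma\in M$ for every $\gamma\in\Gamma$. Then $\gamma*x:=\gamma x-m_\gamma$ is an affine action of $\Gamma$ which preserves $P$, and
\begin{equation}\label{equiv}
\ell_{P,\gamma\nu}(\gamma*x)=\ell_{P,\nu}(x).
\end{equation}

The vectors in the next statement belong to the support, in the sense of \cite{Bat23a}, of the Fine interior of the smallest multiple $\mu P$ with $F(\mu P)\neq\emptyset$. This support is also used in \cite{Bat23b}.

\begin{prop}\label{relation}
Let $P$ be a full dimensional lattice polytope, invariant up to translation, with $F(P)=\emptyset$. Then there exist a nonempty finite $\Gamma$-stable set $I\subset N\setminus\{0\}$, positive numbers $a_\nu$ $(\nu\in I)$ and a point $q\in P$ such that
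\[ \sum_{\nu\in I}a_\nu\nu=0\qquad\text{and}\qquad \ell_{P,\nu}(q)<1\ \ \forall\nu\in I. \]
\end{prop}

\begin{pf}
We have $\dim P\geq1$, and the set $S$ from \ref{hilbert} is $\Gamma$-stable. The function $\delta:=\min_{\nu\in S}\ell_{P,\nu}$ on $P$ is concave and $\Gamma$-invariant. It is positive in the interior and zero on the boundary of $P$, and $\delta<1$ because $F(P)=\emptyset$. Averaging over $\Gamma$, we find a $\Gamma$-fixed interior point $q$ at which $\delta$ is maximal. The set $S_q:=\{\nu\in S\mid \ell_{P,\nu}(q)=\delta(q)\}$ is $\Gamma$-stable. Its convex hull contains $0$, since otherwise some vector would pair positively with all of $S_q$, and moving $q$ in its direction would increase $\delta$. So there is a nontrivial linear relation among the elements of $S_q$ with nonnegative coefficients. We average it over $\Gamma$ and let $I$ be the support of the result.
\end{pf}

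\begin{prop}\label{lp}
Let $\Gamma$ act by rational affine transformations preserving a rational polytope $B$. Let $h$ be an invariant rational affine function, and let $(\ell_i)_{i\in I}$ be rational affine functions indexed by a finite $\Gamma$-set, with $\ell_{\gamma i}(\gamma x)=\ell_i(x)$. Assume that some point of $B$ satisfies $\ell_i<1$ for all $i$. Then there exists a $\Gamma$-invariant vector $b\in\Q_{\geq0}^I$ such that the face of $B$ on which $h+\sum_ib_i\ell_i$ is minimal also contains a point satisfying $\ell_i<1$ for all $i$.
\end{prop}

\begin{pf}
Choose a rational $c<1$ such that $C:=\{x\in B\mid \ell_i(x)\leq c\ \ \forall i\}$ is nonempty, and let $q$ be a point at which $h|_C$ is minimal. By linear programming duality there is $b\in\Q^I_{\geq0}$ with
\[ h(x)+\sum_ib_i(\ell_i(x)-c)\geq h(q)\qquad\forall x\in B. \]
The set of such $b$ is convex and $\Gamma$-stable, so we may take $b$ invariant. At $x=q$ the left hand side is at most $h(q)$. Hence its minimum on $B$ is attained at $q$.
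\end{pf}

\section{Weighted forms over $C_1$ fields}\label{s:weighted}

In this section $k$ is a $C_1$ field. Let $w_1,\ldots,w_n$ and $d_1,\ldots,d_r$ be positive integers. A {\em weighted system of type $(w;d)$} consists of polynomials $g_1,\ldots,g_r\in k[x_1,\ldots,x_n]$, possibly zero, such that $g_j$ is homogeneous of degree $d_j$ for the grading $\deg x_i=w_i$. A system, or a single form, is {\em anisotropic} if $0$ is its only zero in $k^n$.

\begin{thm}\label{weighted}
An anisotropic weighted system of type $(w;d)$ over a $C_1$ field satisfies $\sum_iw_i\leq\sum_jd_j$.
\end{thm}

As in \cite{Lan52,Nag57}, we substitute anisotropic forms into each other until a single form is left. Without normic forms each substitution loses variables. We determine the asymptotic size of this loss and then apply the usual tensor power trick.

Until the end of the proof of \ref{phi-ineq} we assume that $k$ is not algebraically closed. Then there are finite extensions $k\subseteq k_1\subset k_2$ such that $p:=[k_2:k_1]$ is prime. Indeed, either $k$ has a nontrivial finite Galois extension, whose group has a subgroup of prime order, or $k$ has a purely inseparable extension of prime degree. We put $s:=[k_1:k]$ and $e:=ps^2$.

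Let $A(D)$ be the largest number of variables of an anisotropic form of degree $D$ over $k$. Setting variables equal to zero gives such forms in any smaller positive number of variables. We have $1\leq A(D)\leq D$ and
\[ A(DD')\geq A(D)A(D'),\qquad A(D+D')\geq\min\{A(D),A(D')\}. \]
For the first inequality, substitute copies of one form, in disjoint sets of variables, into the other form. For the second one, multiply two forms in the same variables. The norm forms of $k_1$ and $k_2$ show that $A(s)=s$ and $A(ps)=ps$, so $A(e)=e$.

\begin{defi}
The sequence $A(e^mD)/e^m$ is nondecreasing in $m$ and bounded by $D$. We denote its limit by $a(D)$.
\end{defi}

Passing to the limit, we obtain $A(D)\leq a(D)\leq D$, $a(eD)=e\,a(D)$ and
\begin{equation}\label{a-rules}
a(DD')\geq a(D)a(D'),\qquad a(D+D')\geq\min\{a(D),a(D')\}.
\end{equation}
The chain $e\,a(D)=a(ps\cdot sD)\geq ps\,a(sD)\geq e\,a(D)$ shows that $a(sD)=s\,a(D)$ for all $D$. Hence $s^2a(pD)=a(eD)=ps^2a(D)$, that is,
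\begin{equation}\label{a-p}
a(pD)=p\,a(D).
\end{equation}

\begin{defi}
We put
\[ \theta:=\sup\Big\{\frac{\log a(q)}{\log q}\ \Big|\ q>1,\ p\nmid q\Big\}\in[0,1] \]
and define a completely multiplicative function $\varphi$ by $\varphi(p^mq):=p^mq^\theta$ for $p\nmid q$.
\end{defi}

\begin{prop}\label{growth}
For every $\delta>0$ there exists $c>0$ such that
\[ c\,D^{-\delta}\varphi(D)\leq a(D)\leq\varphi(D)\qquad\forall D\geq1. \]
\end{prop}

\begin{pf}
The upper bound follows from \eqref{a-p} and the definition of $\theta$. Put $\eta:=\theta-\delta<1$. By \eqref{a-p}, it suffices to find $c>0$ with $a(q)\geq cq^\eta$ for all integers $q\geq1$. This is clear if $\eta\leq0$, so let $\eta>0$.

There is an integer $u>1$ prime to $p$ with $a(u)>u^\eta$, and $v:=p$ satisfies $a(v)=v>v^\eta$. Replacing $u$ and $v$ by powers and using \eqref{a-rules}, we obtain coprime integers $u,v>1$ with $a(u)\geq3u^\eta$ and $a(v)\geq3v^\eta$. We take $c:=(3uv)^{-\eta}$ and argue by induction on $q$. For $q\leq3uv$ we have $a(q)\geq1\geq cq^\eta$. For $q>3uv$, choose an integer $x$ with $ux\equiv q\pmod v$ and $q/3\leq ux<q/3+uv$. Then $q=ux+vy$ with $ux,vy\geq q/3$ and $1\leq x,y<q$. By induction,
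\[ a(ux)\geq a(u)a(x)\geq3c(ux)^\eta\geq cq^\eta, \]
and likewise $a(vy)\geq cq^\eta$. The second inequality in \eqref{a-rules} gives $a(q)\geq cq^\eta$.
\end{pf}

\begin{prop}\label{compress}
Consider an anisotropic weighted system with weights $w_1,\ldots,w_n$, where $n\geq1$. Let $\mathcal D$ be the set of its degrees, $m_d$ the number of its equations of degree $d$, and $D$ a common multiple of the elements of $\mathcal D$. Then
\[ e\,|\mathcal D|\,a(D)\ \geq\ \Big(\sum_{i=1}^na(w_i)\Big)\min_{d\in\mathcal D}\frac{a(D/d)}{m_d}. \]
\end{prop}

\begin{pf}
Choose an integer $b\geq 0$ with $|\mathcal D|\leq e^b\leq e|\mathcal D|$. Let $E$ be a large power of $e$ and $h:=\min_d\lfloor A(ED/d)/m_d\rfloor$. Take $h$ copies of the system in disjoint sets of variables, and replace each variable of weight $w$ by an anisotropic form of degree $Ew$ in $A(Ew)$ new variables. The result is an anisotropic system of ordinary forms in $h\sum_iA(Ew_i)$ variables, with $hm_d$ forms of degree $Ed$ for each $d\in\mathcal D$.

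Since $hm_d\leq A(ED/d)$, we can substitute these $hm_d$ forms into an anisotropic form of degree $ED/d$. This leaves $|\mathcal D|$ forms of degree $E^2D$, which we substitute into an anisotropic form of degree $e^b$. The final form is anisotropic, so
\[ A(e^bE^2D)\geq h\sum_iA(Ew_i). \]
Divide by $E^2$ and let $E\to\infty$.
\end{pf}

\begin{prop}\label{phi-ineq}
An anisotropic weighted system of type $(w;d)$ satisfies
\[ \sum_i\varphi(w_i)\leq\sum_j\varphi(d_j). \]
\end{prop}

\begin{pf}
We may assume $n\geq1$, and then $r\geq1$. Two anisotropic systems $g$, $g'$ of types $(w;d)$, $(w';d')$ can be multiplied. Take variables $x_{ii'}$ of weights $w_iw'_{i'}$, put $y_{ji'}:=g_j(x_{1i'},\ldots,x_{ni'})$, and consider the polynomials $g'_{j'}(y_{j1},\ldots,y_{jn'})$. They form an anisotropic system with weights $w_iw'_{i'}$ and degrees $d_jd'_{j'}$.

Put $W:=\sum_i\varphi(w_i)$, $\Delta:=\sum_j\varphi(d_j)$ and $H:=\max\{w_1,\ldots,w_n,\,d_1\cdots d_r\}$. We apply \ref{compress} to the $L$-th power of the given system, with $D:=(d_1\cdots d_r)^L$. For this power, the values of $\varphi$ on the weights add up to $W^L$, and $\sum_dm_d\varphi(d)=\Delta^L$. Moreover, $|\mathcal D|\leq(L+1)^r$, and $D$ and all weights are at most $H^L$. By \ref{growth},
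\[ e(L+1)^r\varphi(D)\ \geq\ cH^{-\delta L}W^L\cdot cH^{-\delta L}\frac{\varphi(D)}{\Delta^L}. \]
We cancel $\varphi(D)$, take $L$-th roots and let $L\to\infty$. This gives $W\leq H^{2\delta}\Delta$ for every $\delta>0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{weighted}]
If $k$ is algebraically closed, we put $\varphi:=1$. Then \ref{phi-ineq} says that $n\leq r$, which holds by Krull's height theorem. So in all cases \ref{phi-ineq} holds for a completely multiplicative $\varphi$ such that $\psi(D):=D/\varphi(D)\geq1$.

Let $\beta$ be the multiplicative function with $\beta(l^m)=\psi(l)^m-\psi(l)^{m-1}$ for all primes $l$ and $m\geq1$. Then $\beta\geq0$ and $\psi(D)=\sum_{h\mid D}\beta(h)$. Fix $h\geq1$ and set all variables with $h\nmid w_i$ equal to zero. The polynomials with $h\nmid d_j$ become zero, so the remaining ones form an anisotropic system in the remaining variables. By \ref{phi-ineq},
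\[ \sum_{i\,:\,h\mid w_i}\varphi(w_i)\leq\sum_{j\,:\,h\mid d_j}\varphi(d_j). \]
Multiplying by $\beta(h)$ and summing over $h$, we obtain $\sum_iw_i\leq\sum_jd_j$.
\end{pf}

\section{Solutions of $F$-hollow systems}\label{s:sparse}

Let $k$ be a $C_1$ field and $K/k$ a finite Galois extension with group $\Gamma$. All tori in this section are $k$-tori split by $K$. If $T$ has character lattice $M$, then $\Gamma$ acts on $K[M]$ by $\gamma(c\chi^m)=\gamma(c)\chi^{\gamma m}$, and $T(k)=\Hom_\Gamma(M,K^*)$. We write $t^m$ for $\chi^m(t)$. Since the finite extensions of a $C_1$ field have trivial Brauer group, every $k$-torus $T$ satisfies
\begin{equation}\label{h1}
H^i(k,T)=0\qquad\forall i\geq1;
\end{equation}
see \cite[Ch.~X, \S7]{Ser79}.

\begin{defi}\label{k-system}
A {\em $k$-system} on $T$ is a family $(P_j,f_j)_{j\in J}$, indexed by a finite $\Gamma$-set, of lattice polytopes $P_j\subset M_\R$ and Laurent polynomials $f_j\in K[M]$ supported in $P_j$, such that for all $\gamma\in\Gamma$ and $j\in J$ there exist $m_0\in M$ and $c\in K^*$ with
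\begin{equation}\label{descent}
\gamma P_j=P_{\gamma j}+m_0,\qquad \gamma f_j=c\,\chi^{m_0}f_{\gamma j}.
\end{equation}
The system is {\em strict} if always $m_0=0$. For $\nu\in N_\Q$, let $f_j^\nu$ be the sum of the terms of $f_j$ with exponents in $P_j^\nu$. A {\em $k$-solution} is a pair $(\nu,t)\in N_\Q^\Gamma\times T(k)$ with $f_j^\nu(t)=0$ for all $j\in J$.
\end{defi}

The polytope $P_j$ may be larger than the Newton polytope of $f_j$, and $f_j$ may be zero. If $K=k$, then \eqref{descent} is no condition.

\begin{thm}\label{sparse}
A $k$-system $(P_j,f_j)_{j\in J}$ whose polytopes form an $F$-hollow family has a $k$-solution.
\end{thm}

We first prove a local version. For a finite $\Gamma$-set $I$, let $T_I$ be the torus with character lattice $\Z^I$. A vector $x\in K^I$ is called {\em invariant} if $x_{\gamma i}=\gamma(x_i)$ for all $\gamma$ and $i$. The invariant vectors with nonzero coordinates form the group $T_I(k)$.

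\begin{prop}\label{local}
Let $(Q_j,g_j)_{j\in J}$ be a strict $k$-system on $T_I$ with $Q_j\subset\R^I_{\geq0}$ and $g_j(0)=0$ for all $j$. Assume that $Q:=\sum_jQ_j$ contains a point all of whose coordinates are less than $1$. Then there is a $k$-solution $(w,x)$ with $w_i>0$ for all $i\in I$.
\end{prop}

\begin{pf}
We use induction on $|I|$. If $I=\emptyset$, then $g_j=g_j(0)=0$ and there is nothing to prove. Let $I\neq\emptyset$. We apply \ref{lp} to $Q$, the coordinate functions $\ell_i$ and $h=\sum_i\ell_i$. After clearing denominators, we obtain a $\Gamma$-invariant $w\in\Z^I_{>0}$ and a point $q\in Q^w$ with $q_i<1$ for all $i$. The polynomial $g_j^w$ is homogeneous of degree $d_j:=\Min_{Q_j}(w)\geq0$ for the weights $w_i$, and
\[ \sum_jd_j=\Min_Q(w)=\sum_iw_iq_i<\sum_iw_i . \]
If $d_j=0$, then $g_j^w=g_j(0)=0$.

The $K$-span of the variables of a given weight is $\Gamma$-stable, so by Galois descent it has a $\Gamma$-fixed basis. Together these bases give coordinates $z_1,\ldots,z_n$ with the same weights, such that the $\Gamma$-fixed polynomials form the ring $k[z]$ and the invariant vectors are those with $z\in k^n$. In the same way, for each $d>0$ the $K$-span of the $g_j^w$ with $d_j=d$ has a basis in $k[z]$. The degrees of all these basis elements add up to at most $\sum_jd_j$. By Theorem~\ref{weighted}, there is a nonzero invariant vector $y\in K^I$ with $g_j^w(y)=0$ for all $j$.

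The set $I':=\{i\in I\mid y_i=0\}$ is a proper $\Gamma$-stable subset of $I$. Let $Q'_j\subset\R^{I'}_{\geq0}$ be the coordinate projection of $Q_j^w$, and let $g'_j$ be obtained from $g_j^w$ by substituting $y_i$ for the $i$-th variable for all $i\notin I'$. Then $(Q'_j,g'_j)$ is a strict $k$-system on $T_{I'}$. We have $g'_j(0)=g_j^w(y)=0$, and $\sum_jQ'_j$ contains the projection of $q$. By induction, this system has a $k$-solution $(w',x')$.

Extend $w'$ to $I$ by zero, and extend $x'$ to a point $x\in T_I(k)$ by $x_i:=y_i$ for $i\notin I'$. For small rational $\varepsilon>0$, the face $Q_j^{w+\varepsilon w'}$ consists of the points of $Q_j^w$ which project to $(Q'_j)^{w'}$. Hence
\[ g_j^{w+\varepsilon w'}(x)=(g'_j)^{w'}(x')=0\qquad\forall j\in J, \]
and $(w+\varepsilon w',x)$ is the required solution.
\end{pf}

\begin{ex}
Let $g=x_0\,g_2(x_1,x_2,x_3)+g_3(x_1,x_2,x_3)$ be a cubic form, and let $Q$ be the convex hull of the exponents of all cubic monomials not divisible by $x_0^2$. It contains $(\frac34,\frac34,\frac34,\frac34)$. The first step of the above proof may return the zero $y=(1,0,0,0)$, at which every monomial of $g$ vanishes. The second step then finds a nontrivial zero of $g_2$. For a cubic surface with a node at $y$, this is a point of the exceptional conic.
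\end{ex}

\begin{pf}[Proof of Theorem \ref{sparse}]
We use induction on $|J|$, the case $J=\emptyset$ being trivial. Let $J\neq\emptyset$ and $P:=P_J$. This polytope is invariant up to translation.

{\em Step 1. We may assume that $P$ is full dimensional.} The sublattice $M_P$ is $\Gamma$-stable. After translating each $P_j$ and multiplying $f_j$ by the corresponding monomial, we have $P_j\subset(M_P)_\R$. So the system comes from the quotient torus $T_P$ with character lattice $M_P$. The kernel of $T\to T_P$ is a torus, hence $T(k)\to T_P(k)$ is surjective by \eqref{h1}. By averaging, an invariant rational linear form on $M_P$ extends to an invariant one on $M$. Therefore $k$-solutions on $T_P$ lift to $T$.

{\em Step 2. The equations to which induction applies.} Take $I\subset N$ and a relation $\sum_{\nu\in I}a_\nu\nu=0$ as in \ref{relation}. Let $J_0$ be the set of all $j$ such that every $\nu\in I$ is constant on $P_j$. It is $\Gamma$-stable, and $J_0\neq J$ because $P$ is full dimensional. By induction, the subsystem indexed by $J_0$ has a $k$-solution $(\nu_0,t)$.

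{\em Step 3. The choice of faces.} By \eqref{equiv}, we can apply \ref{lp} to $P$, the functions $\ell_{P,\nu}$ $(\nu\in I)$ and $h=\ell_{P,\nu_0}$. We obtain a vector
\[ \nu_1=\nu_0+\sum_{\nu\in I}b_\nu\nu\in N_\Q^\Gamma \]
and a point $q\in P^{\nu_1}$ with $\ell_{P,\nu}(q)<1$ for all $\nu\in I$. For $j\in J_0$ we have $P_j^{\nu_1}=P_j^{\nu_0}$, and so $f_j^{\nu_1}(t)=0$.

{\em Step 4. Homogenization.} Consider the integral affine maps
\[ \alpha_j:M_\R\to\R^I,\qquad \alpha_j(m):=\big(\ell_{P_j,\nu}(m)\big)_{\nu\in I}. \]
Write $f_j=\sum_mc_{jm}\chi^m$ and put
\[ Q_j:=\alpha_j(P_j^{\nu_1})\subset\R^I_{\geq0},\qquad g_j(x):=\sum_{m\in P_j^{\nu_1}\cap M}c_{jm}\,t^m\,x^{\alpha_j(m)}. \]
We check the assumptions of \ref{local}. With $m_0$ and $c$ as in \eqref{descent}, one has $\alpha_{\gamma j}(\gamma m-m_0)=\gamma\alpha_j(m)$. Since $\nu_1$ is invariant and $t\in T(k)$, this gives $\gamma Q_j=Q_{\gamma j}$ and $\gamma g_j=c\,t^{m_0}g_{\gamma j}$. So $(Q_j,g_j)$ is a strict $k$-system on $T_I$.

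For $j\in J_0$, the map $\alpha_j$ vanishes on $P_j$, and $g_j=f_j^{\nu_1}(t)=0$. For $j\notin J_0$, the function $\sum_\nu a_\nu\ell_{P_j,\nu}$ is constant because of the relation, and it is positive at some point of $P_j$. Hence $0\notin Q_j$ and $g_j(0)=0$. Finally, $\sum_jQ_j$ contains the point $(\ell_{P,\nu}(q))_{\nu\in I}$, whose coordinates are less than $1$.

{\em Step 5. The solution.} Let $(w,x)$ be a $k$-solution of $(Q_j,g_j)$. The formula $u^m:=\prod_{\nu\in I}x_\nu^{\langle m,\nu\rangle}$ defines a point $u\in T(k)$, because $x$ is invariant. For small rational $\varepsilon>0$ put
\[ \nu_2:=\nu_1+\varepsilon\sum_{\nu\in I}w_\nu\nu\in N_\Q^\Gamma. \]
Then $P_j^{\nu_2}$ is the set of points of $P_j^{\nu_1}$ which $\alpha_j$ maps to $Q_j^w$. Therefore
\[ f_j^{\nu_2}(tu)=\Big(\prod_{\nu\in I}x_\nu^{\Min_{P_j}(\nu)}\Big)\,g_j^w(x)=0\qquad\forall j\in J, \]
and $(\nu_2,tu)$ is a $k$-solution.
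\end{pf}

\section{The Fine interior and rational connectedness}\label{s:rc}

In this section $\Omega$ is an algebraically closed field of characteristic $0$, and $T=\Spec\Omega[M]$. We call a finite family $(f_j)_{j\in J}$ of nonzero Laurent polynomials {\em generic} if all their nonzero coefficients together are algebraically independent over $\Q$. We denote by $P_j$ the Newton polytope of $f_j$.

\begin{rem}\label{bertini}
We recall the compactification of Khovanski\v{\i} \cite{Kho77}. Let $Y\supset T$ be a smooth projective toric variety such that all $\Min_{P_j}$ are linear on the cones of its fan. Denote by $Y_\rho$ the invariant prime divisor of a primitive ray generator $\rho$. Then $f_j$ is a generic member of a base point free linear system of sections of
\[ L_j:=-\sum_\rho\Min_{P_j}(\rho)\,Y_\rho . \]
By Bertini's theorem, for every $J'\subseteq J$ the zero scheme of the sections $f_j$, $j\in J'$, is empty or smooth of pure codimension $|J'|$, both in $Y$ and in every torus orbit. In particular, it is the closure of its intersection with $T$.

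An $\Omega$-solution $(\nu,t)$, with $\nu$ scaled to be integral, gives the common zero $\lim_{z\to0}\nu(z)t\in Y$ of all the sections $f_j$. Hence a generic family which has an $\Omega$-solution also has a common zero in $T$.
\end{rem}

\begin{thm}\label{rc}
Let $Z\subset T$ be the zero set of a generic family $(f_j)_{j\in J}$. Assume that $Z$ is nonempty, irreducible and birational to a smooth proper rationally connected variety. Then the family $(P_j)_{j\in J}$ is $F$-hollow.
\end{thm}

\begin{pf}
Assume the contrary, and take $J_1$ and $M_1$ as in \ref{quotient}. After translations, $P_j\subset(M_1)_\R$ for $j\in J_1$. Let $T\to T_1$ be the quotient torus with character lattice $M_1$, let $T_2$ be the kernel, and let $Z_1\subset T_1$ be the zero set of the $f_j$ with $j\in J_1$.

We claim that $Z\to Z_1$ has dense image. Let $\Omega_1\subset\Omega$ be the algebraic closure of the field generated by the coefficients of the $f_j$ with $j\in J_1$. The set $Z_1(\Omega_1)$ is dense in $Z_1$. Lift a point of this set to $t\in T(\Omega_1)$, and consider the Laurent polynomials $y\mapsto f_j(ty)$ on $T_2$ for $j\notin J_1$. Their coefficients are nonzero $\Omega_1$-linear combinations of disjoint sets of coefficients of the $f_j$. So they form a generic family with Newton polytopes $\overline P_j$. By \ref{quotient}, Theorem~\ref{sparse} over $\Omega$ and \ref{bertini}, they have a common zero in $T_2$. This proves the claim.

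Now apply \ref{bertini} to $T_1$ and $(f_j)_{j\in J_1}$. By the claim, the smooth projective closure $\overline Z_1\subset Y$ of $Z_1$ is irreducible and rationally connected. Choose a rational point $x\in F(P_{J_1})$ and an integer $n>0$ with $nx\in M_1$. As for hypersurfaces \cite{Ish99,Bat23a}, the character $\chi^{nx}$ is a global section of $n$ times the adjoint divisor
\[ H:=K_Y+\sum_{j\in J_1}L_j=-\sum_\rho\big(\Min_{P_{J_1}}(\rho)+1\big)Y_\rho , \]
and this section has no zeros on $T_1$. There are two cases.

{\em Case 1.} $\dim Z_1\geq1$. By adjunction, $\chi^{nx}$ restricts to a nonzero section of $nK_{\overline Z_1}$. A rationally connected variety of positive dimension has no such section \cite[IV.3.8]{Kol96}.

{\em Case 2.} $\overline Z_1=Z_1$ is a reduced point. Choose $j_1\in J_1$. The sections $f_j$ with $j\in J_1\setminus\{j_1\}$ define a smooth projective curve in $Y$. Let $C$ be its component through $Z_1$. The divisor $L_{j_1}|_C$ is base point free of degree $1$, so $C\cong\PP^1$. By adjunction, $H\cdot C=\deg K_C+1=-1$. This is impossible, because the section $\chi^{nx}$ does not vanish identically on $C$.
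\end{pf}

\section{Rational points of complete intersections}\label{s:points}

Let $V$ be a proper toric variety over a $C_1$ field $k$, with torus $T$ and fan $\Sigma$. The open orbit has a $k$-point by \eqref{h1}, and we use it to identify this orbit with $T$. Let $(D_j)_{j\in J}$ be effective Weil divisors on $V_{k_s}$, indexed by a finite Galois set, with $\gamma D_j=D_{\gamma j}$. The sum of their ideal sheaves defines a closed $k$-subscheme $X\subset V$. We choose a finite Galois extension $K/k$ with group $\Gamma$ which splits $T$ and $J$.

Write
\[ D_j=\dv(f_j)+\sum_\rho b_{j\rho}V_\rho,\qquad f_j\in K[M],\quad b_{j\rho}\in\Z, \]
where $\rho$ runs over the primitive ray generators of $\Sigma$. For a cone $\sigma\in\Sigma$ consider the finite set
\[ A_j(\sigma):=\{m\in M\mid \langle m,\rho\rangle\geq-b_{j\rho}\ \text{ for all $\rho$, with equality for $\rho\in\sigma$}\}. \]
The polynomial $f_j$ is supported in $A_j(0)$. Let $f_{j,\sigma}$ be its part supported in $A_j(\sigma)$, and put $J_\sigma:=\{j\in J\mid A_j(\sigma)\neq\emptyset\}$.

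\begin{rem}\label{orbits}
On the affine chart $U_\sigma$, the ideal of $D_j$ is generated by the functions
\begin{equation}\label{ideal}
\chi^uf_j,\qquad u\in M,\quad \langle u,\rho\rangle\geq b_{j\rho}\ \ \forall\rho\in\sigma;
\end{equation}
see \cite[\S4.3]{CLS11}. A regular character on $U_\sigma$ restricts to zero on the closed orbit $O(\sigma)$ unless it lies in $\sigma^\perp$. Hence $O(\sigma)\subset D_j$ for $j\notin J_\sigma$, and $X\cap O(\sigma)$ is defined in the torus $O(\sigma)$ by the polynomials $f_{j,\sigma}$, $j\in J_\sigma$, multiplied by suitable monomials.

The equality $\gamma D_j=D_{\gamma j}$ implies that $\gamma f_j=c\chi^{m_0}f_{\gamma j}$ for some $c\in K^*$ and $m_0\in M$. Comparing the coefficients of the invariant divisors, we obtain
\begin{equation}\label{A-equiv}
\gamma A_j(\sigma)=A_{\gamma j}(\gamma\sigma)+m_0\qquad\forall\sigma\in\Sigma.
\end{equation}
\end{rem}

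\begin{defi}
Let $(\widetilde f_j)_{j\in J}$ be a generic family with supports $A_j(0)$ over an algebraically closed field $\Omega$ of characteristic $0$. The {\em generic intersection} $X^{\rm gen}$ is the intersection of the divisors $\dv(\widetilde f_j)+\sum_\rho b_{j\rho}V_\rho$ in the toric variety of $\Sigma$ over $\Omega$.
\end{defi}

All choices of $\Omega$ and $\widetilde f_j$ give base changes of one scheme over a purely transcendental extension of $\Q$. The next theorem makes no assumption on the dimension or the singularities of $X$.

\begin{thm}\label{degenerate}
Assume that $X^{\rm gen}$ is nonempty and irreducible, and that $X^{\rm gen}_{\rm red}$ is birational to a smooth proper rationally connected variety. Then $X(k)\neq\emptyset$.
\end{thm}

\begin{pf}
Let $O(\sigma)$ be the orbit containing the generic point of $X^{\rm gen}$. Then $\sigma$ is the smallest of the cones $\tau$ such that $X^{\rm gen}$ meets $O(\tau)$. By \ref{orbits}, these are the cones for which a generic family with supports $A_j(\tau)$, $j\in J_\tau$, has a common zero in the torus. By \eqref{A-equiv}, they form a $\Gamma$-stable set. Hence $\sigma$ is $\Gamma$-invariant, and
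\[ \big(\Conv A_j(\sigma),\,f_{j,\sigma}\big)_{j\in J_\sigma} \]
is a $k$-system on $T$. Its polytopes form an $F$-hollow family, by Theorem~\ref{rc} applied to the dense open subset $X^{\rm gen}\cap O(\sigma)$ of $X^{\rm gen}$. By Theorem~\ref{sparse}, the system has a $k$-solution $(\nu,t)$.

Let $\nu_\sigma\in N^\Gamma$ be the sum of the primitive generators of $\sigma$. For small rational $\varepsilon>0$, the vector $\nu':=\nu_\sigma+\varepsilon\nu$ lies in the relative interior of a cone $\tau\in\Sigma$ containing $\sigma$. A positive multiple of $\nu'$ is a cocharacter $\lambda$ of $T$ defined over $k$. The limit $v:=\lim_{z\to0}\lambda(z)t$ is a $k$-point of $V$, namely the image of $t$ under the projection $T\to O(\tau)$.

It remains to show that $f_{j,\tau}(t)=0$ for $j\in J_\tau\subseteq J_\sigma$. The vector $\nu'$ is a positive combination of all the generators of $\tau$, and $A_j(\tau)\neq\emptyset$. So $A_j(\tau)$ is the subset of $A_j(0)$ on which $\nu'$ is minimal. In the same way, $A_j(\sigma)$ is the subset on which $\nu_\sigma$ is minimal. Since $\varepsilon$ is small, $A_j(\tau)$ is the subset of $A_j(\sigma)$ on which $\nu$ is minimal. Thus $f_{j,\tau}(t)=f_{j,\sigma}^\nu(t)=0$, and $v\in X(k)$.
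\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Choose a complete discrete valuation ring $R$ of characteristic $0$ with residue field $\overline k$, for instance $\overline k[[\pi]]$ or the ring of Witt vectors. Let $\pi$ be a uniformizer and $\Omega$ an algebraic closure of the fraction field. Every residue class in $R$ is uncountable. So we can lift the coefficients of the $f_j$ at all points of $A_j(0)$, one after another, to elements of $R$ which are algebraically independent over $\Q$. We obtain a generic family $\widetilde f_j\in R[M]$ with supports $A_j(0)$.

Let $\mathcal X$ be the closed subscheme of the toric scheme of $\Sigma$ over $R$ defined by the functions \eqref{ideal}, with $\widetilde f_j$ in place of $f_j$. It is proper over $R$, its special fibre is $X_{\overline k}$, and $\mathcal X_\Omega=X^{\rm gen}$.

We claim that $\mathcal X$ is flat over $R$. It suffices to check this on the charts $U_\sigma$ with $\sigma$ simplicial, because they cover the special fibre of $\mathcal X$. Choose a sublattice $N'\subset N$ of finite index with a basis containing the primitive generators of $\sigma$, and let $M'\supset M$ be its dual. The ring $B:=R[\sigma^\vee\cap M']$ is smooth over $R$ and graded by $M'/M$. It is finite over its degree $0$ part $R[\sigma^\vee\cap M]$. Choose $u_j\in M'$ with $\langle u_j,\rho\rangle=b_{j\rho}$ for all $\rho\in\sigma$. The elements $g_j:=\chi^{u_j}\widetilde f_j\in B$ are homogeneous, and the coordinate ring of $\mathcal X\cap U_\sigma$ is the degree $0$ part of $B/(g_1,\ldots,g_r)$.

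The zero scheme of $g_1,\ldots,g_r,\pi$ is finite over $X_{\overline k}\cap U_\sigma$. So it has codimension $r+1$ in the regular scheme $\Spec B$, and these elements form a regular sequence at each of its points. Therefore $B/(g_1,\ldots,g_r)$ has no $\pi$-torsion, which proves the claim.

Thus $\mathcal X$ is proper and flat over $R$ with smooth connected special fibre. It follows that $\mathcal X$ is smooth over $R$ and that $X^{\rm gen}$ is connected. Separable rational connectedness is an open condition in smooth proper families \cite[IV.3.11]{Kol96}. Hence $X^{\rm gen}$ is rationally connected, and Theorem~\ref{degenerate} applies.
\end{pf}

\begin{pf}[Proof of Corollary \ref{cox}]
The group $\Pic(X_{\overline k})$ is free of finite rank. Let $G$ be the $k$-torus with this character lattice. The obstruction to the existence of a universal torsor over $X$ lies in $H^2(k,G)$ \cite[\S2]{CS87}, which vanishes by \eqref{h1}. So there is a $G$-torsor $Y\to X$ such that $C:=H^0(Y,\mathcal O_Y)$ is a $k$-form of the Cox ring. The homogeneous elements of nonzero degree in $C_{\overline k}$ span a maximal ideal, which comes from an ideal $\mathfrak m\subset C$.

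Since $G$ is linearly reductive, there is a $G$-stable subspace $E\subset\mathfrak m$ mapping isomorphically onto $\mathfrak m/\mathfrak m^2$. Let $\mathfrak a$ be the kernel of the surjection $S:=\Sym E\to C$, and let $E'\subset\mathfrak a$ be a $G$-stable subspace mapping isomorphically onto $\mathfrak a/E\mathfrak a$. Then $E'$ generates $\mathfrak a$. Since $C_{\overline k}$ is a complete intersection, $r:=\dim E'$ equals $\dim S-\dim C$. We apply Galois descent to one weight space in each Galois orbit of weights, over the field of definition of the weight. This gives homogeneous bases $x_1,\ldots,x_n$ of $E_{\overline k}$ and $g_1,\ldots,g_r$ of $E'_{\overline k}$ which are permuted by the Galois group. The diagonal torus $\widetilde T$ of the coordinates $x_i$ is then defined over $k$, and it contains $G$.

Let $\vartheta$ be the class of an ample line bundle on $X$, let $U\subset\Spec S$ be the $\vartheta$-semistable locus, and let
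\[ \kappa:U\to V:=\Proj\bigoplus_{m\geq0}S_{m\vartheta} \]
be its good quotient by $G$. The variety $V$ is projective and contains $X=\Proj\bigoplus_mC_{m\vartheta}$. For $0\neq h\in C_{m\vartheta}$ with $m>0$, the open set $\{h\neq0\}\subset X$ is affine, and its preimage in $Y$ is $\Spec C[h^{-1}]$. Hence $U\cap\Spec C=Y$.

The points of $Y$ have trivial stabilizers and closed orbits in $U$. By Luna's slice theorem \cite{Lun73}, $\kappa$ is a $G$-torsor over an open neighbourhood $V^\circ$ of $X$. So $V$ is a toric variety over $k$ with torus $\widetilde T/G$, it is smooth along $X$, and $X$ has codimension $r$. The equations $g_j=0$ descend to divisors on $V^\circ_{\overline k}$ whose scheme-theoretic intersection is $X_{\overline k}$. Their closures $D_j$ are permuted by the Galois group. They have no further common point, because a good quotient maps closed invariant sets to closed sets and preserves their intersections:
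\[ \bigcap_jD_j\subseteq\bigcap_j\kappa(\{g_j=0\})=\kappa(Y_{\overline k})=X_{\overline k}. \]
Now apply Theorem~\ref{main}.
\end{pf}

\section{Further developments}\label{s:further}

\subsection{Other ambient spaces}
Our results do not settle the $C_1$ conjecture in general. A natural next case is that of Fano complete intersections in Grassmannians. Here the Cox ring of the ambient space is usually not a complete intersection, and the count of degrees in \ref{local} has no obvious analogue. A test case is a smooth quartic section of the Grassmannian ${\rm Gr}(2,5)\subset\PP^9$ over an arbitrary $C_1$ field.

\subsection{Resolutions of singular complete intersections}
Theorem~\ref{degenerate} gives a rational point on a singular member $X$ of the family, but not on a resolution of $X$. Suppose that $k$ is a $C_1$ field of characteristic $0$ and that $X$ is a local complete intersection with rational singularities. Does every $k$-point of $X$ lift to a resolution? Proposition~\ref{local} is a statement of this kind for toric modifications. In general one would have to replace the faces in its proof by initial degenerations along valuations which are not monomial.

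\subsection{Higher Diophantine dimension}
It would be interesting to find a condition on Newton polytopes which guarantees solutions over all $C_i$ fields and which becomes $\sum_jd_j^{\,i}\leq n$ for the simplices $d_j\Delta_n$. The argument of Section~\ref{s:weighted} does not extend directly, because it uses that norm forms of field extensions have the largest possible number of variables, and this is special to $i=1$.

\end{document}
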